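\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\orb}{\mathrm{orb}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Universal ellipsoids for Besse contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57R18, 57R17, 53D35}

\begin{abstract}
A contact manifold is Besse if every Reeb orbit is closed. The orbifold Boothby--Wang theorem describes such a manifold as a circle orbibundle over a symplectic orbifold. We show that this bundle is a restriction of the standard bundle over a weighted projective space if and only if there are finitely many minimal periods, as is the case on every closed manifold. This answers a question of Kegel and Lange. More precisely, we determine all ellipsoids that contain every Besse contact manifold with prescribed isotropy representations: three inequalities on the weights are necessary and sufficient.

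As applications, we obtain a sharp bound for the embedding dimension, and we decide for each closed Besse contact $3$-manifold which rational ellipsoids contain it.
\end{abstract}
\keywords{Besse contact manifolds, Boothby--Wang theorem, weighted projective spaces, Gromov--Tischler theorem}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(M,\alpha)$ be a connected contact manifold of dimension $2n+1\geq 3$, without boundary but not necessarily compact, with contact structure $\xi=\ker\alpha$ and Reeb vector field $R$. It is \emph{Besse} if every Reeb orbit is closed, and \emph{Zoll} if moreover the minimal periods all agree. By theorems of Sullivan and Wadsley a Besse Reeb flow is periodic, see \cite[Section~2.2]{KL}. We always scale a Besse form so that its flow is an effective action of $S^1=\R/2\pi\Z$.

The basic examples are ellipsoids. For positive weights $b=(b_1,\ldots,b_N)$ let
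\[
S_b=\Big\{z\in\C^N \,\Big|\, \sum b_i|z_i|^2=1\Big\},\qquad \lambda=\sum (x_i\,dy_i-y_i\,dx_i).
\]
The Reeb flow of $\lambda$ on $S_b$ is $z_i\mapsto e^{\mathrm{i}b_it}z_i$. Unless stated otherwise the weights lie in $\N=\{1,2,\ldots\}$, so that $S_b/S^1$ is the weighted projective space $\CP_b$. A \emph{Reeb embedding} $f\colon M\to S_b$ is an embedding which satisfies $f^*\lambda=\alpha$ and intertwines the Reeb flows. It exhibits $M$, with its contact form, as the restriction of $S_b\to\CP_b$ to a symplectic suborbifold.

Boothby and Wang identified Zoll contact manifolds with circle bundles over integral symplectic manifolds \cite{BW}. The orbifold version of their theorem appears in the book of Boyer and Galicki \cite{BG}. Kegel and Lange added a criterion for the total space to be a manifold \cite[Theorems~1.1 and~1.2]{KL}: a closed symplectic orbifold $(\OO,\omega)$ and an integral lift $e$ of $-[\omega/2\pi]$ are the base and the Euler class of a Besse contact manifold if and only if
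\begin{equation}\label{eq:cohom}
e\cup\cdot\;\colon H^i_{\orb}(\OO;\Z)\to H^{i+2}_{\orb}(\OO;\Z)\quad\text{is bijective for all large } i.
\end{equation}
In the Zoll case more is known. Gromov and Tischler proved that closed integral symplectic manifolds embed into projective spaces \cite{Gromov,Tischler}, and \'Alvarez Paiva and Balacheff deduced that every closed Zoll contact manifold is a restriction of a Hopf bundle \cite[Theorem~3.2]{AB}. At the end of the introduction of \cite{KL} it is asked whether every Besse contact manifold is, likewise, a restriction of some bundle $S_b\to\CP_b$.

We answer this question and find the exact range of weights that works. The answer depends on the isotropy data. A \emph{type} is a pair $(k,V)$, where $k\geq1$ and $V$ is an isomorphism class of faithful unitary representations of $\Z_k\subset S^1$ on $\C^n$. We write $r_j$, $j\in\Z/k\Z$, for the multiplicity of the character $\zeta\mapsto\zeta^j$ in $V$, and we put $d=r_0$. A point $x$ of a Besse contact manifold with isotropy group $\Z_k$ has the type $(k,\xi_x)$. A set of types is \emph{saturated} if together with $(k,V)$ it contains $(l,V|_{\Z_l})$ for every stabilizer $\Z_l$ of a vector in $V$. By the slice theorem the types of a Besse contact manifold form a saturated set. Finally, for $b\in\N^N$ we set
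\[
m_b(k,j)=\#\{i\mid b_i\equiv j \bmod k\},\qquad m_b(k)=m_b(k,0).
\]

\begin{thm}\label{thm:main}
Let $\TT$ be a saturated set of types and let $b\in\N^N$. The following are equivalent.
\begin{enumerate}
\item Every Besse contact $(2n+1)$-manifold whose types lie in $\TT$ admits a Reeb embedding into $S_b$.
\item Every closed Besse contact $(2n+1)$-manifold whose types lie in $\TT$ admits a Reeb embedding into $S_b$.
\item Every $(k,V)\in\TT$ satisfies
\begin{align}
m_b(k)&\geq 2d+2, \tag{A}\label{A}\\
m_b(k)-m_b(pk)&\geq d+1 &&\text{for all primes } p, \tag{B}\label{B}\\
m_b(k,j)&\geq r_j+d &&\text{for all } j\neq0 \text{ with } r_j>0. \tag{C}\label{C}
\end{align}
\end{enumerate}
\end{thm}

A few comments may help to read the statement.
\begin{itemize}
\item Near a point of type $(k,V)$ the orbits with isotropy group $\Z_k$ form a symplectic $2d$-manifold. Condition \eqref{A} leaves room to embed it, \eqref{B} keeps it away from orbits with larger isotropy, and \eqref{C} leaves room for its normal bundle.
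\item For Zoll manifolds and round spheres the conditions reduce to $N\geq 2n+2$. This corresponds to Gromov's target $\CP^{2n+1}$ for symplectic $2n$-manifolds \cite[3.4.2]{Gromov}.
\item The examples which show that the inequalities are necessary are links of complete intersection singularities. So the range does not improve for Sasakian manifolds.
\end{itemize}

\begin{cor}\label{cor:question}
A Besse contact manifold admits a Reeb embedding into some $S_b$ if and only if its orbits have only finitely many minimal periods. In particular, every closed Besse contact manifold does.
\end{cor}

On open manifolds the finiteness condition can fail, see Example~\ref{ex:product}. The corollary turns \eqref{eq:cohom} into a geometric condition. By a suborbifold of $\CP_b$ we mean the quotient of an invariant submanifold of $S_b$.

\begin{cor}\label{cor:orbifold}
Let $(\OO,\omega)$ be a closed, connected, effective symplectic orbifold of positive dimension and let $e\in H^2_{\orb}(\OO;\Z)$ be a lift of $-[\omega/2\pi]$. Then \eqref{eq:cohom} holds if and only if $(\OO,\omega)$ is isomorphic to a symplectic suborbifold of some $(\CP_b,d\lambda)$ in such a way that the Euler class of $S_b\to\CP_b$ restricts to $e$.
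\end{cor}

Several related embedding theorems are known. Ornea and Verbitsky construct CR embeddings of Sasakian manifolds into Sasakian spheres \cite{OV}, and Ross and Thomas embed polarised orbifolds holomorphically into weighted projective spaces \cite{RT}. The standard forms induce the given structure only up to approximation in that setting, see Loi and Placini \cite{LP}. Mj and Sen extend the Gromov--Tischler theorem to stratified spaces \cite{MS}; their target is an ordinary projective space, over which the circle action is free. Embeddings of closed contact manifolds into round spheres that preserve the form up to a constant, but not the Reeb flow, are given in \cite{MMP}. Our proof combines an induction over isotropy strata, familiar from equivariant topology \cite{Wasserman}, with the twisting method of Nash, Gromov and Tischler. It does not invoke an $h$-principle.

Next we consider the dimension of the target. For $M$ as in Corollary~\ref{cor:question} let $N(M)$ be the least $N$ such that $M$ admits a Reeb embedding into some $S_b\subset\C^N$. Let $\ell(M)$ be the least $\ell$ for which there is a single $a\in\N^\ell$ such that every orbit of $M$ has an invariant neighborhood with a Reeb embedding into $S_a$. This number depends only on the types of $M$, and $n+1\leq\ell(M)\leq N(M)$.

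\begin{thm}\label{thm:dimension}
A Besse contact $(2n+1)$-manifold with finitely many minimal periods satisfies
\[
N(M)\leq \ell(M)+2\quad\text{if } n=1,\qquad N(M)\leq n\,\ell(M)+1\quad\text{if } n\geq2.
\]
For every $n\geq1$ and every $\ell\geq 2n$ equality holds for some closed $M$ with $\ell(M)=\ell$.
\end{thm}

In particular, and in contrast to the Zoll case, $N(M)$ is not bounded in terms of $\dim M$.

Closed Besse contact $3$-manifolds are classified by their Seifert invariants \cite{CGM,KL}. Here we can treat each manifold separately. Put $\deg M=\frac1{4\pi^2}\int_M\alpha\wedge d\alpha>0$, which is minus the Euler number, and $\hat b_i=\gcd(b_j\mid j\neq i)$. An ellipsoid containing $M$ has free orbits, and for $N=2$ it equals $M$. The remaining cases are as follows.

\begin{thm}\label{thm:three}
Let $M$ be a closed Besse contact $3$-manifold whose exceptional orbits have isotropy orders $k_s>1$ and slice characters $\zeta\mapsto\zeta^{w_s}$. Let $b\in\N^N$ with $\gcd(b_1,\ldots,b_N)=1$.
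\begin{enumerate}
\item For $N\geq4$ there is a Reeb embedding $M\to S_b$ if and only if
\begin{enumerate}
\item each $\Z_{k_s}$ is an isotropy group of $S_b$, $m_b(k_s,w_s)\geq1$, and $m_b(k_s)\geq2$ whenever $k_s=k_t$ for some $t\neq s$;
\item $b_i\deg M=\sum_{s:\,\hat b_i\mid k_s}1/k_s$ for every $i$ with $\hat b_i>1$.
\end{enumerate}
\item For $N=3$ there is a Reeb embedding $M\to S_b$ if and only if $M$ is strictly contactomorphic to $S_b\cap F^{-1}(0)$ for a weighted homogeneous polynomial $F$ with weights $b$ and without critical points outside the origin.
\end{enumerate}
\end{thm}

If one gives up control of the weights, the closed case of Corollary~\ref{cor:question} has a short proof in the manner of Narasimhan and Ramanan \cite{NR}. We present it in the appendix, because it also applies to non-periodic flows.

\begin{thm}\label{thm:K}
A closed contact manifold admits a Reeb embedding into an ellipsoid with positive real weights if and only if its Reeb flow preserves a Riemannian metric, that is, if and only if it is K-contact.
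\end{thm}

The sharpness statement in Theorem~\ref{thm:dimension} leaves out $n-1$ values of $\ell$, which we have not settled.

\begin{qst}
What is the largest value of $N(M)$ for a given $\ell(M)$ with $n+1\leq\ell(M)<2n$?
\end{qst}

\section{Reeb flows and ellipsoids}\label{sec:prelim}

This section collects notation, the examples needed for the sharpness statements, and a normal form lemma.

\subsection{Isotropy strata}\label{sub:strata}
For an invariant subset $Z$ of an $S^1$-manifold let $Z_{(k)}$ be the set of its points with isotropy group $\Z_k$. The fixed subspace of a symplectic representation of $\Z_k$ is symplectic, and its symplectic complement is the sum of the nontrivial isotypic components. Hence, for a Besse contact manifold, $M_{(k)}$ is a contact submanifold, of dimension $2d+1$ near a point of type $(k,V)$. Along it we have $TM=TM_{(k)}\oplus\nu$, where $\nu\subset\xi$ is symplectic and $d\alpha$-orthogonal to $TM_{(k)}$. Invariant compatible complex structures are unique up to homotopy, so we regard equivariant symplectic vector bundles as complex ones. Then $\nu=\bigoplus_{j\neq0}\nu_j$ according to the characters of $\Z_k$, and $\nu_j$ has rank $r_j$. A Reeb embedding preserves isotropy groups and maps $\nu$ symplectically into the corresponding bundle $\nu'$ of the target.

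Let $L^w$ be the trivial line bundle on which $S^1$ acts with weight $w$. Its invariant sections are the functions \emph{of weight $w$}, those with $G(t\cdot x)=e^{\mathrm{i}wt}G(x)$. Chern classes are taken in the real cohomology of the quotient, where
\[
c_1(L^w)=wu,\qquad u=[d\alpha/2\pi].
\]
The fixed set of $\Z_k$ in $S_b$ is a sphere of dimension $2m_b(k)-1$, and $(S_b)_{(k)}$ is obtained from it by removing the fixed spheres of the groups $\Z_{pk}$, $p$ prime. Moreover,
\begin{equation}\label{eq:euler}
\ker\lambda\oplus L^0\cong\bigoplus_i L^{b_i}\ \text{ over } S_b,\qquad \nu'_j=\bigoplus_{b_i\equiv j \bmod k}L^{b_i}\ \text{ over }(S_b)_{(k)}.
\end{equation}

\begin{lem}\label{lem:B}
If there is a Reeb embedding $f\colon M\to S_b$ and $M_{(k)}$ has a compact component $Q$ of dimension $2d+1$, then \eqref{B} holds for $k$ and $d$.
\end{lem}

\begin{proof}
The components $f_i$ with $k\mid b_i$ and $pk\nmid b_i$ have no common zero on $Q$. So the product of the corresponding classes $b_iu$ vanishes on the closed symplectic manifold $Q/S^1$. Since $u^d\neq0$, there are at least $d+1$ factors.
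\end{proof}

\subsection{Examples}\label{sub:examples}
Let $Z\subset\C^N\setminus\{0\}$ be a closed complex submanifold which is invariant under the $\C^*$-action with weights $a$. Then $Z$ is symplectic, and its \emph{link} $Z\cap S_a$ is a regular level of a Hamiltonian generating the circle action. So the link is a contact submanifold of $S_a$, and its inclusion is a Reeb embedding.

\begin{exm}\label{ex:link}
Fix a type $(k,V)$ and $t\in\N$. Let $a\in\N^{2n+2}$ consist of $n+d+2$ copies of $k$ and of $r_j$ copies of $j+tk$ for $0<j<k$. Let $k\delta$ be a common multiple of these weights, and let $M\subset S_a$ be the Brieskorn--Hamm link defined by
\[
\sum_{i=1}^{2n+2} i^{\,l}\,z_i^{k\delta/a_i}=0,\qquad l=0,\ldots,n.
\]
Any $n+1$ columns of the matrix $(i^l)$ are independent. So a nonzero solution has at least $n+2$ nonzero coordinates, and the equations have maximal rank there. The substitution $z_i=y_i^{a_i}$ shows that the set of nonzero solutions is an image of the punctured cone over a smooth projective complete intersection of dimension $n\geq1$. Hence $M$ is a closed connected contact $(2n+1)$-manifold.

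At each $z\in M$ some coordinate of weight $k$ is nonzero. The isotropy group of $z$ is therefore the stabilizer in $\Z_k$ of a vector in $V$. It acts on $\xi_z$ by the restriction of $V$, since $\C^{2n+2}$ is the sum of $\xi_z$ and $n+2$ trivial characters. Thus the action is effective, and the types of $M$ lie in every saturated set containing $(k,V)$. The quotient $X=M_{(k)}/S^1$ is a smooth complete intersection of $n+1$ hypersurfaces of degree $\delta$ in $\CP^{n+d+1}$. With the hyperplane class $H=ku$ we have
\begin{equation}\label{eq:link}
\int_XH^d=\delta^{n+1},\qquad c(TX)=\frac{(1+H)^{n+d+2}}{(1+\delta H)^{n+1}},\qquad \nu_j=(L^{j+tk})^{\oplus r_j}.
\end{equation}
\end{exm}

\begin{exm}\label{ex:product}
Let $\Sigma$ be a Riemann sphere with finitely many cone points of orders $k_s>1$. Let $\Lambda$ be the line orbibundle with a holomorphic section $\sigma$ whose zeros are the cone points and are simple in orbifold charts. Its degree is $\kappa=\sum1/k_s$. For a regular point $p\in\Sigma$ the bundle $E=(\Lambda\otimes\OO(p))\boxtimes\OO(1)$ over $\Sigma\times\CP^{n-1}$ is positive, and the local groups act faithfully on its fibres. So the unit circle bundle $M$ of $E^*$, for a metric of positive curvature on $E$, is a closed Besse contact manifold with $L^1/S^1=E$. Its exceptional strata lie over the copies of $\CP^{n-1}$ at the cone points. They have $d=n-1$ and $r_1=1$, since a local section of $E$ that vanishes simply along such a copy is a normal coordinate of weight one. With $y=c_1(\Lambda)$ we have
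\begin{equation}\label{eq:product}
\int u^n=n(\kappa+1),\qquad \int u^{n-1}y=\kappa,\qquad y^2=0.
\end{equation}
Over a plane with a discrete set of cone points of orders $2,3,4,\ldots$, where every area form is a curvature form, the same construction gives an open Besse contact manifold with infinitely many minimal periods.
\end{exm}

\subsection{A Moser argument}\label{sub:moser}
Let $T$ be a torus and $R$ an element of its Lie algebra $\mathfrak t$. Let $T$ act on a contact manifold $(S,\lambda)$, preserving $\lambda$, so that $R$ generates the Reeb flow. Outside the appendix $T$ is $S^1$. A \emph{connection form} on a $T$-manifold is an invariant $1$-form $\eta$ with $\eta(R)=1$.

Suppose that $\gamma$ is an invariant $1$-form with $\gamma(R)=0$ and that $\lambda_t=\lambda+t\gamma$ is contact for $t\in[0,1]$. All these forms have the Reeb vector field $R$. So there is a unique vector field $Y_t\in\ker\lambda_t$ with $\iota_{Y_t}d\lambda_t=-\gamma$. It is invariant and vanishes where $\gamma$ does. By Cartan's formula its flow satisfies
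\begin{equation}\label{eq:moser}
\psi_t^*\lambda_t=\lambda
\end{equation}
wherever it is defined.

\begin{lem}\label{lem:moser}
Let $\eta$ be a connection form on a $T$-manifold $P$, let $g\colon P\to S$ be an equivariant embedding, and let $C\subset P$ be an invariant subset. Suppose that $g^*\lambda=\eta$ and $g^*d\lambda=d\eta$ on $T_xP$ for all $x\in C$. Then there is an equivariant embedding $\tilde g$ of a neighborhood of $C$ with $\tilde g^*\lambda=\eta$. It agrees with $g$ at every point $x$ of its domain with $(g^*\lambda)_x=\eta_x$.
\end{lem}

\begin{proof}
Let $\pi$ be the projection of an invariant tubular neighborhood of $g(P)$ to $P$, and put $\gamma=\pi^*(\eta-g^*\lambda)$. Both $\gamma$ and $d\gamma$ vanish at the points of $g(C)$. So near $g(C)$ the forms $\lambda_t$ are contact and the flow $\psi_t$ exists up to time one. By \eqref{eq:moser} the map $\tilde g=\psi_1^{-1}\circ g$ satisfies $\tilde g^*\lambda=g^*\lambda_1=\eta$.
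\end{proof}

Note that $\eta$ is not required to be contact.

\begin{lem}\label{lem:local}
Let $T$ act on $(M,\alpha)$ in the same way as on $(S,\lambda)$, and let $x\in M$ and $z\in S$ have the same stabilizer $G$. Let $\Phi\colon T_xM\to T_zS$ be a $G$-equivariant linear map with $\Phi^*\lambda=\alpha$, $\Phi^*d\lambda=d\alpha$ and $\Phi(Y(x))=Y(z)$ for all $Y\in\mathfrak t$. Then a neighborhood of the orbit of $x$ has an equivariant Reeb embedding into $S$ which sends $x$ to $z$.
\end{lem}

\begin{proof}
The map $\Phi$ is injective. With respect to invariant metrics put $g(t\cdot\exp_xv)=t\cdot\exp_z\Phi(v)$ for small $v$ normal to the orbit. This is an equivariant embedding near the orbit with $dg_x=\Phi$, and Lemma~\ref{lem:moser} applies.
\end{proof}

For $T=S^1$ such a $\Phi$ exists exactly if $\xi_x$ is isomorphic to a subrepresentation of $\ker\lambda_z$.

\section{Embeddings of principal bundles}\label{sec:twist}

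Here we treat a single stratum. Let $(S,\lambda)$ be a contact manifold whose Reeb flow is an $S^1$-action with constant isotropy group $\Z_k$. Let $Q$ be an $S^1$-manifold with the same constant isotropy group, and put $X=Q/S^1$. We assume that each component of $X$ has an even dimension $2d$ with
\begin{equation}\label{eq:range}
\dim S\geq4d+3.
\end{equation}
Differences and differentials of connection forms on $Q$ are regarded as forms on $X$. Fix an equivariant embedding $f\colon Q\to S$. A connection form is \emph{attainable} if it equals $(\psi\circ f)^*\lambda$ for an equivariant diffeomorphism $\psi$ of $S$ with compact support.

\subsection{Twisting}
The skew forms on $\R^{2d}$ with a kernel of dimension $2j$ form a submanifold of codimension $j(2j-1)$. We call a $2$-form \emph{generic} on an open set $U\subset X$ if, as a section of $\Lambda^2T^*U$, it is transverse to the corresponding subbundles for all $j$. Nondegenerate forms are generic. The following is a variant of the symplectic twisting lemma, cf.~\cite[3.4.2]{Gromov} and \cite[Section~12.1]{EM}, in which the form may degenerate.

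\begin{lem}\label{lem:twist}
Let $\eta$ be attainable and let $d\eta$ be generic on $U$. Then $\eta+\rho^2ds$ is attainable for all smooth functions $\rho,s\colon X\to\R$ such that $\rho$ has compact support in $U$.
\end{lem}

\begin{proof}
We may assume that $\eta=f^*\lambda$. The differential of $f$ embeds $TX$ into the symplectic vector bundle $(f^*\ker\lambda)/S^1$. Its symplectic orthogonal $TX^\perp$ has rank at least $2d+2$, and $TX\cap TX^\perp=\ker d\eta$. Over $U$ the kernels of dimension $2j$ form a submanifold of the total space of $TX^\perp$ of codimension at least
\[
j(2j-1)+(2d+2-2j)\geq2d+1.
\]
By transversality there is a section $v$ of $TX^\perp$ over $U$ which is nowhere contained in $TX=(TX^\perp)^\perp$. Hence there is a second section $v'$ of $TX^\perp$ with $d\lambda(v,v')=2$. The plane spanned by $v$ and $v'$ is symplectic and orthogonal to $TX$, so it meets $TX$ trivially.

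Shrink $U$ to a relatively compact neighborhood of $\supp\rho$. For an invariant metric the map $g(q,x+\mathrm{i}y)=\exp_{f(q)}(xv+yv')$ is an equivariant embedding near the zero section of $Q|_U\times\C$. Along the zero section it satisfies the assumptions of Lemma~\ref{lem:moser} for the form $\eta+x\,dy-y\,dx$. Let $\tilde g$ be the resulting embedding. For small $\varepsilon>0$ the maps
\[
f_t(q)=\tilde g\big(q,\;t\varepsilon\rho(q)e^{\mathrm{i}s(q)/\varepsilon^2}\big),\qquad t\in[0,1],
\]
form a compactly supported equivariant isotopy of embeddings of $Q|_U$, with $f_0=f$ and $f_1^*\lambda=\eta+\rho^2ds$. Choose an invariant open set $S'\subset S$ with $f^{-1}(S')=Q|_U$. For small $\varepsilon$ the isotopy stays in $S'$, and it extends to an equivariant ambient isotopy with compact support in $S'$.
\end{proof}

\subsection{Prescribing the connection}

\begin{prop}\label{prop:free}
Let $\alpha$ be a connection form on $Q$ which is contact, and let $C\subset X$ be a closed set such that $C\cap\supp(\alpha-f^*\lambda)$ is compact. Then some attainable form agrees with $\alpha$ over a neighborhood of $C$.
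\end{prop}

\begin{proof}
Choose functions $s_1,\ldots,s_l$ whose differentials span $T^*X$, and a right inverse of the resulting bundle map $X\times\R^l\to T^*X$. It writes each $1$-form as $\beta=\sum\beta_i\,ds_i$. If $\chi$ has compact support and $c>|\beta_i|$ on $\supp\chi$ for all $i$, then
\begin{equation}\label{eq:decomp}
\chi^2\beta=\sum_i\big(\chi\sqrt{c+\beta_i}\,\big)^2ds_i+\sum_i\big(\chi\sqrt c\,\big)^2d(-s_i).
\end{equation}
For fixed $\chi$ and $C^1$-small $\beta$ we can choose $c$ so that all $2l$ summands are $C^1$-small.

Apply this to $\beta=\alpha-f^*\lambda$ and a function $\chi$ equal to one near $C\cap\supp\beta$. Call the summands $\theta_1,\ldots,\theta_{2l}$ and put $\eta_i=f^*\lambda+\theta_1+\cdots+\theta_i$. Then $\eta_{2l}=\alpha$ over an open set $O\supset C$. Let $U$ be a relatively compact neighborhood of $\supp\chi$. Choose a finite-dimensional space $\Gamma$ of $1$-forms, supported in a compact set $K\subset X$, such that $\gamma\mapsto(d\gamma)_x$ maps $\Gamma$ onto $\Lambda^2T_x^*X$ for all $x\in U$. Let $\chi'$ have compact support in $O$ and be equal to one near $C\cap K$. By parametric transversality there are arbitrarily small $\gamma\in\Gamma$ for which all forms $d(\eta_i+\gamma)$, $0\leq i\leq2l$, are generic on $U$.

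For small $\gamma$ the form $\eta_0+\gamma$ is attainable. Indeed, extend $\gamma$ to a compactly supported form on $S$ by means of an invariant tubular neighborhood of $f(Q)$ and a fixed invariant cutoff function, and use \eqref{eq:moser}. Now $2l$ applications of Lemma~\ref{lem:twist} show that $\eta_{2l}+\gamma$ is attainable.

It remains to remove $\gamma$ near $C$. Decompose $-\chi'^2\gamma$ as in \eqref{eq:decomp} and add the summands to $\eta_{2l}+\gamma$ one at a time. If $\gamma$ was chosen small enough, all intermediate forms are so close to $\alpha$ near $\supp\chi'$ that their differentials are nondegenerate there. By Lemma~\ref{lem:twist} the form $\eta_{2l}+(1-\chi'^2)\gamma$ is attainable, and it equals $\alpha$ near $C$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We begin with an extension property. Let $M$ be a Besse contact manifold whose types satisfy \eqref{A}, \eqref{B} and \eqref{C}. For each isotropy order $k$ of $M$ let $d_k$ be the largest value of $d$ among its types $(k,V)$. An invariant open set $\Omega\subset S_b$ is called \emph{large} if $\Omega_{(k)}$ is nonempty and $2d_k$-connected for all these $k$.

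Removing a closed subset of a submanifold of codimension at least $2d_k+2$ preserves $2d_k$-connectedness, by general position. Hence $S_b$ is large by \eqref{A}, \eqref{B} and Section~\ref{sub:strata}.

\begin{prop}\label{prop:extend}
Let $A,K\subset M$ be compact invariant sets and let $\Omega$ be large. Let $f$ be a Reeb embedding of a neighborhood of $A$ into $S_b$ with $f(A\cap K)\subset\Omega$. Then there is a Reeb embedding of a neighborhood of $A\cup K$ which agrees with $f$ near $A$ and maps $K$ into $\Omega$.
\end{prop}

\begin{proof}
All neighborhoods below are invariant. Let $k$ be the largest isotropy order in $K\setminus A$. Then $A'=A\cup K_{(k)}$ is compact. By induction it suffices to extend $f$ to a neighborhood of $A'$ so that $K_{(k)}$ is mapped into $\Omega$. Choose a compact neighborhood $B$ of $A$ in the domain of $f$ with $f(B\cap K)\subset\Omega$.

\emph{Step 1: a map on the stratum.} Equivariant maps $M_{(k)}\to\Omega_{(k)}$ are sections of a bundle over $M_{(k)}/S^1$ with fibre $\Omega_{(k)}$. The base has dimension at most $2d_k$, so there is such a map that agrees with $f$ near the closed subset $(B\cap K)_{(k)}$. Gluing it to $f$, we get an equivariant map $h\colon Q\to(S_b)_{(k)}$ on a neighborhood $Q$ of $(B\cup K)_{(k)}$ in $M_{(k)}$, with $h=f$ near $B_{(k)}$ and $h(K_{(k)})\subset\Omega$.

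\emph{Step 2: the contact form on the stratum.} By \eqref{A} the manifold $(S_b)_{(k)}/S^1$ has dimension at least $4d_k+2$. By Whitney's theorem \cite{Whitney} a small homotopy relative to $B_{(k)}/S^1$ makes the map induced by $h$ on the quotients an injective immersion. Lifting the homotopy, we may assume that $h$ is an injective immersion. Let $K'\subset Q$ be a compact neighborhood in $Q$ of the compact set $K_{(k)}\setminus\Int B$. Together $f$ and $h$ define a continuous injection on the compact set $B\cup K'$. So $h$ becomes an embedding once we replace $Q$ by $(\Int B)_{(k)}\cup\Int K'$.

Apply Proposition~\ref{prop:free} with target $S=\Omega_{(k)}\setminus f(A)$, source $h^{-1}(S)$ and $C=(K\cap h^{-1}(S))/S^1$. Condition \eqref{eq:range} is \eqref{A}, and the compactness assumption holds because $h^*\lambda=\alpha$ on $(\Int B)_{(k)}$. The resulting diffeomorphism has compact support in $S$. After composing $h$ with it, $h$ is an embedding with $h(K_{(k)})\subset\Omega$ and $h^*\lambda=\alpha$ near $A'_{(k)}$, and $h=f$ on $Q\cap U$ for some neighborhood $U$ of $A$ in $M$.

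\emph{Step 3: the normal directions.} Equivariant fibrewise linear symplectic maps $\Phi\colon\nu\to h^*\nu'$ are sections of a bundle over $Q/S^1$. Its fibre is the space of $\Z_k$-equivariant linear symplectic maps $\nu_q\to\nu'_{h(q)}$. The group of equivariant symplectic automorphisms of $\nu'_{h(q)}$ acts transitively on this space, and the stabilizer is the analogous group of the symplectic complement of the image. By polar decomposition the fibre is therefore homotopy equivalent to
\[
\prod_{j\neq0,\ r_j>0}\mathrm U\big(m_b(k,j)\big)\big/\mathrm U\big(m_b(k,j)-r_j\big).
\]
The $j$-th factor is $2(m_b(k,j)-r_j)$-connected. By \eqref{C} the fibre over a component of dimension $2d$ is nonempty and $2d$-connected. So, after shrinking $U$, there is such a map $\Phi$ with $\Phi=df|_\nu$ over $Q\cap U$.

On a tubular neighborhood of $Q$ put $g_0(\exp_qv)=h(q)+\Phi(v)\in\C^N$. The maps $g_0$ and $f$ have the same $1$-jet along $Q\cap U$. Let $\chi$ be an invariant function with support in $U$ and equal to one near $A$, and let $g$ be the radial projection of $\chi f+(1-\chi)g_0$ to $S_b$. This map is defined near $A'$ and equivariant. It equals $f$ near $A$, and along $Q$ it has the values $h$ and the differential $dh\oplus\Phi$. Hence $g^*\lambda=\alpha$ and $g^*d\lambda=d\alpha$ on $T_xM$ for all $x\in A'$. Moreover, $g$ is injective on $A'$, since it preserves isotropy groups there and is injective on $A$ and on $A'_{(k)}$. As $A'$ is compact, $g$ is an embedding near $A'$, and Lemma~\ref{lem:moser} finishes the proof.
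\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication $(1)\Rightarrow(2)$ is trivial.

$(3)\Rightarrow(1)$. If $M$ is closed, apply Proposition~\ref{prop:extend} with $A=\emptyset$, $K=M$ and $\Omega=S_b$.

Otherwise exhaust $M$ by compact invariant domains $K_i\subset\Int K_{i+1}$ with smooth boundary, where $K_0=\emptyset$. We extend a Reeb embedding $f$ successively over neighborhoods of the $K_i$. To prevent the image from accumulating on itself, we also construct compact invariant domains $S_b=W_0\supset W_1\supset\cdots$ with smooth boundary and large interior such that
\begin{equation}\label{eq:exhaust}
f(\partial K_i)\subset\Int W_i,\qquad f(K_{i+1}\setminus K_i)\subset W_i,\qquad f(K_i)\cap W_{i+1}=\emptyset.
\end{equation}
Given $W_i$ and $f$ near $K_i$, Proposition~\ref{prop:extend} extends $f$ so that $K_{i+1}\setminus\Int K_i$ is mapped into $\Int W_i$. By Sard's theorem we can remove a thin invariant collar from $W_i$ and obtain a domain $W$ with the same properties whose boundary is transverse to $f$.

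Choose a smooth invariant function $\phi\geq0$ on $S_b$ with zero set $f(K_i)$ which near this set has the form $|v|^2+\phi_0(q)$. Here $(q,v)$ refers to an invariant tubular neighborhood of the image of $f$, and $\phi_0$ vanishes on $K_i$ and equals $e^{-1/t}$ in an outer collar of $\partial K_i$ with coordinate $t>0$. All small positive numbers are regular values of $\phi$ and, by transversality, of $\phi|_{\partial W}$. So for small $\varepsilon$ the function $\phi$ is an equivariantly trivial fibration on $W\cap\{0<\phi<2\varepsilon\}$. The interior of $W\cap\{\phi\geq\varepsilon\}$ is therefore equivariantly diffeomorphic to $\Int W\setminus f(K_i)$. It is large, because by \eqref{A} the image of $f$ has codimension at least $2d_k+2$ in $(S_b)_{(k)}$. For small $\varepsilon$ it contains $f(\partial K_{i+1})$. Rounding the corners of $W\cap\{\phi\geq\varepsilon\}$ invariantly gives $W_{i+1}$.

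In the limit we obtain an injective equivariant immersion $f\colon M\to S_b$ with $f^*\lambda=\alpha$. If $f(x_l)\to f(x)$ with $x\in K_i$, then \eqref{eq:exhaust} shows that $x_l\in K_{i+1}$ for large $l$, and so $x_l\to x$. Thus $f$ is an embedding.

$(2)\Rightarrow(3)$. Let $(k,V)\in\TT$ and let $M$ be the manifold of Example~\ref{ex:link}, with $t$ and $\delta$ large in terms of $b$ and $(k,V)$. By assumption it admits a Reeb embedding into $S_b$. Lemma~\ref{lem:B} gives \eqref{B}.

Let $0<j<k$ with $r_j>0$. The bundle $\nu_j$ has a complement of rank $m_b(k,j)-r_j$ in the pullback of $\nu_j'$. By \eqref{eq:euler} and \eqref{eq:link} the total Chern class of this complement is
\[
\big(1+(j+tk)u\big)^{-r_j}\prod_{b_i\equiv j\bmod k}(1+b_iu).
\]
The coefficient of $u^d$ is a polynomial in $j+tk$ with leading coefficient $(-1)^d\binom{r_j+d-1}{d}$, so it is nonzero for large $t$. The rank is therefore at least $d$, which is \eqref{C}.

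Suppose that \eqref{A} fails. After appending copies of $k$ to $b$ we may assume that $m_b(k)=2d+1$. Let $b'$ consist of the numbers $b_i/k$ with $k\mid b_i$. Then $X=M_{(k)}/S^1$ is a symplectic submanifold of half the dimension in the regular part of $\CP_{b'}$. If $d=0$, this is impossible, since $X$ has $\delta^{n+1}>1$ points. Let $d\geq1$. The real cohomology of $\CP_{b'}$ is generated by $H=ku$, and $\int H^{2d}=1/\prod b_i'$. By \eqref{eq:link} the class dual to $X$ is $\delta^{n+1}\prod b_i'\cdot H^d$. Its restriction to $X$ is the top Chern class of the normal bundle. But the total Chern class of that bundle is
\[
(1+\delta H)^{n+1}(1+H)^{-n-d-2}\prod_i(1+b_i'H),
\]
in which the coefficient of $H^d$ is a polynomial in $\delta$ of degree at most $d\leq n$. For large $\delta$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:question} and~\ref{cor:orbifold}]
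An ellipsoid has finitely many minimal periods. Conversely, if all isotropy orders of $M$ are at most $k_0$, let $b$ contain each of $1,\ldots,k_0$ exactly $2n+2$ times. Then \eqref{A}, \eqref{B} and \eqref{C} hold for all types of $M$. A circle action on a closed manifold has finitely many isotropy groups, so Corollary~\ref{cor:question} follows. Corollary~\ref{cor:orbifold} follows from it and from the criterion \eqref{eq:cohom} of \cite{KL}, since the preimage in $S_b$ of a symplectic suborbifold is a Besse contact manifold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Let $a\in\N^\ell$ realize $\ell=\ell(M)$. Each type $(k,V)$ of $M$ satisfies
\[
m_a(k)\geq d+1,\qquad m_a(k)-m_a(pk)\geq1,\qquad m_a(k,j)\geq r_j.
\]
Also $d\leq n-1$ if $k>1$, and $d=n$ if $k=1$. For $n\geq2$ let $b$ consist of $n$ copies of $a$ and one weight $1$. Then \eqref{A} holds since $n\geq2$. The left side of \eqref{B} is at least $n$, and at least $n+1$ if $k=1$. Finally \eqref{C} holds since $nr_j\geq r_j+n-1$ for $r_j>0$. For $n=1$ let $b$ consist of $a$, a common multiple of the $a_i$, and $1$. The common multiple ensures \eqref{A} for $k>1$, the weight $1$ ensures \eqref{B} for $k=1$, and $\ell+2\geq4$. In both cases Theorem~\ref{thm:main} gives the upper bound.

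Now let $\ell\geq2n$ and $m=\ell-1$. Choose distinct odd primes $q_0,\ldots,q_m$. For $1\leq i\leq m$ and for each $n$-element set $I\subset\{1,\ldots,m\}$ put
\[
a_i=q_0q_1\cdots q_m/q_i,\qquad k_I=\gcd(a_i\mid i\in I)=q_0q_1\cdots q_m\Big/\prod_{i\in I}q_i.
\]
Let $M$ be the manifold of Example~\ref{ex:product} with two cone points of order $k_I$ for each $I$. By Lemma~\ref{lem:local} it embeds locally into the ellipsoid with weights $(a_1,\ldots,a_m,1)$, so $\ell(M)\leq\ell$. Let $f\colon M\to S_b$ be any Reeb embedding.

We first count the weights divisible by $q_0$. For such a weight put $Z_i=\{j\mid 1\leq j\leq m,\ q_j\nmid b_i\}$. For every $I$ and $j\in I$, Lemma~\ref{lem:B} with $k=k_I$ and $p=q_j$ yields at least $n$ indices $i$ with $j\in Z_i\subset I$. Summing over all pairs $(I,j)$ gives
\[
\sum_i|Z_i|\binom{m-|Z_i|}{n-|Z_i|}\geq n^2\binom mn=nm\binom{m-1}{n-1}.
\]
For $1\leq z<n$ the ratio of consecutive values of $z\binom{m-z}{n-z}$ is $\frac{z+1}{z}\cdot\frac{n-z}{m-z}\leq2\,\frac{n-1}{m-1}\leq1$. So each summand is at most $\binom{m-1}{n-1}$, and at least $nm$ weights are divisible by $q_0$. If $n=1$, there are at least $m+1$: every singleton occurs among the $Z_i$, and the two orbits of order $k_{\{1\}}$ require two weights with $Z_i\subset\{1\}$.

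We claim that at least $n+1$ weights are not divisible by $q_0$. Otherwise, after appending weights $1$, we may assume that these weights are exactly $b_1,\ldots,b_n$. The functions $f_1,\ldots,f_n$ have no common zero on $M_{(1)}$ and vanish on the exceptional strata. Consider the stratum of order $k=k_I>2$, whose normal character is $\zeta\mapsto\zeta$. By equivariance the normal derivative of $f_i$ is complex linear if $b_i\equiv1$, antilinear if $b_i\equiv-1$ modulo $k$, and zero otherwise. Since $df$ is symplectic, at each point of the stratum one of the complex linear derivatives is nonzero. We can thus cut off the $f_i$ with $b_i\not\equiv1$ near the stratum without creating common zeros. Do this for all $I$ and divide by the section $\sigma$ of $\Lambda$. The result extends to a continuous nowhere vanishing section of $\bigoplus_{i=1}^nE^{b_i}\otimes\Lambda^{-1}$. But by \eqref{eq:product} the Euler number of this bundle is
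\[
\int\prod_{i=1}^n(b_iu-y)=b_1\cdots b_n\Big(n(\kappa+1)-\kappa\sum_{i=1}^n\frac1{b_i}\Big)>0.
\]
This proves the claim. Hence $N(M)\geq nm+n+1=n\ell+1$, and $N(M)\geq\ell+2$ if $n=1$. Comparison with the upper bound shows that $\ell(M)=\ell$ and that equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $N\geq3$. If $(S_b)_{(k)}$ is nonempty, it consists of one orbit for $m_b(k)=1$ and of infinitely many otherwise. So by Lemma~\ref{lem:local} condition (a) holds if and only if a neighborhood of the union $A$ of the exceptional orbits has a Reeb embedding $f$ into $S_b$.

Consider such an $f$ and an index $i$ with $\hat b_i>1$. The fixed set of $\Z_{\hat b_i}$ in $S_b$ is $\{z_i=0\}$. So $f_i$ vanishes exactly on the exceptional orbits with $\hat b_i\mid k_s$. At a point $x$ of such an orbit $\Z_{\hat b_i}$ fixes no nonzero vector of $\xi_x$, so $df$ maps $\xi_x$ symplectically onto the $z_i$-axis. The zero is thus simple and positive, and it contributes $1/k_s$ to the Euler number $b_i\deg M$ of $L^{b_i}$. It follows that the germ of $f_i$ along $A$ extends to a function of weight $b_i$ on $M$ without further zeros if and only if the equation in (b) holds. In particular (a) and (b) are necessary.

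Suppose that they hold and that $N\geq4$. Extend the $f_i$ with $\hat b_i>1$ without further zeros. Extend the others arbitrarily, and perturb them away from $A$ so that, outside a neighborhood of $A$ where free orbits are already mapped to free orbits, no two of them vanish simultaneously. This is possible because $M/S^1$ is $2$-dimensional. After radial projection we obtain an equivariant map $h\colon M\to S_b$ which agrees with $f$ near $A$ and maps $M_{(1)}$ to $(S_b)_{(1)}$. This replaces Step~1 in the proof of Proposition~\ref{prop:extend} for $k=1$, $K=M$ and $\Omega=S_b$. Step~2 only uses $N\geq4$, and it yields a Reeb embedding. This proves (1).

In (2) the condition is sufficient by Section~\ref{sub:examples}. Conversely, let $M\subset S_b$ be the image of a Reeb embedding, with $N=3$. As a cooriented invariant submanifold of codimension two, $M$ is the transverse zero set of an invariant section of an equivariant line bundle. These bundles are classified by $H^2_{S^1}(S^5;\Z)\cong\Z$ \cite{HY}. So $M=G^{-1}(0)$ for a smooth function $G$ of some weight $D$, the normal bundle is $L^D$, and $D=b_1b_2b_3\deg M>0$. By \eqref{eq:euler},
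\begin{equation}\label{eq:adjunction}
\xi\oplus L^D\oplus L^0\cong L^{b_1}\oplus L^{b_2}\oplus L^{b_3}\quad\text{over } M.
\end{equation}
Let $O_i$ be the orbit on the $z_i$-axis. We note two divisibility properties.
\begin{itemize}
\item[(i)] Each $b_i$ divides some $D-b_j$. If $O_i\subset M$, this follows from \eqref{eq:adjunction}. Otherwise $G\neq0$ on $O_i$, and so $b_i\mid D$.
\item[(ii)] Each $\hat b_i$ divides $D$. Otherwise $G$ vanishes on the $3$-sphere $\{z_i=0\}$, which then equals $M$, and the action on $M$ is not effective.
\end{itemize}
If $D\leq\max b_i$, then (i) for the largest weight gives $D=b_j$ for some $j$, and we put $F=z_j$. If $D>\max b_i$, then (i) and (ii) show that for every nonempty $J\subset\{1,2,3\}$ the number $\gcd(b_j\mid j\in J)$ divides at least $|J|$ of the numbers $D-b_i$. In three variables this condition implies that there is a polynomial $F$ with weights $b$ and degree $D$ whose only critical point is the origin; see Saito \cite[Theorem~3]{Saito} or \cite[Lemmas~2.4 and~2.5]{HK}. In both cases the link $M'$ of $F$ is connected. The action on it is effective, for otherwise $M'=\{z_i=0\}$ with $\hat b_i>1$ and $D=b_i$, contrary to (ii).

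We now check that $b$ and $D$ determine the Seifert invariants of $M$; the same argument applies to $M'$. The Euler number is $-D/(b_1b_2b_3)$. An exceptional orbit either has one of the pairwise coprime orders $\hat b_i$, or it is an orbit $O_i$ such that $b_i$ divides no other weight. By \eqref{eq:adjunction} and the equivariance of $G$, an orbit of the second kind lies in $M$ if and only if $b_i\nmid D$. The number of orbits of order $\hat b_i>1$ is then determined by (b). Finally, \eqref{eq:adjunction} shows that $w_s\equiv b_1+b_2+b_3-D$ modulo $k_s$, and that the orbifold Euler characteristic of $M/S^1$ is $(b_1+b_2+b_3-D)\deg M$. This determines the genus.

By the classification of Seifert manifolds \cite{JN} there is an equivariant, orientation preserving diffeomorphism $M\to M'$. On a $3$-manifold, convex combinations of two contact forms with the same Reeb vector field and the same orientation are contact. So \eqref{eq:moser} provides a strict contactomorphism.
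\end{proof}

\section{Appendix}\label{sec:appendix}

This section treats ellipsoids with real weights.

\begin{proof}[Proof of Theorem~\ref{thm:K}]
The Reeb flow of an ellipsoid preserves the Euclidean metric, so the condition is necessary. Conversely, suppose that the Reeb flow of $M$ is isometric. Its closure in the isometry group is a torus $T$ which preserves $\alpha$. We view characters of $T$ as elements of $\mathfrak t^*$. Characters $\chi_i$ with $b_i=\chi_i(R)>0$ define an action of $T$ on $S_b$ as in Section~\ref{sub:moser}.

Let $x\in M$ have the stabilizer $G$, and define $\mu\in\mathfrak t^*$ by $\mu(Y)=\alpha(Y(x))$. Then $\mu$ lies in the real span of the character lattice of $T/G$, and $\mu(R)=1$. Rational rays are dense in the open half-space of this span on which $R$ is positive. So there are generators $\chi_1,\ldots,\chi_l$ of the lattice with $\chi_i(R)>0$ and $\mu=\sum c_i\chi_i$ for some $c_i>0$. Append $n$ characters of $T$ which restrict to the characters of $G$ on $\xi_x$. After adding multiples of $\chi_1$ they are positive on $R$ as well. The point $z=(\sqrt{c_1},\ldots,\sqrt{c_l},0,\ldots,0)$ lies on the resulting ellipsoid, has the stabilizer $G$, and satisfies $\lambda(Y(z))=\mu(Y)$.

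The last $n$ coordinates give a $G$-equivariant linear symplectic map $\Phi\colon\xi_x\to\ker\lambda_z$. The vectors $Y(x)$ with $Y\in\ker\mu$ form an isotropic subspace fixed by $G$, and so do the vectors $Y(z)$. By Witt's theorem, applied to the $G$-fixed part of $\ker\lambda_z$, we can arrange that $\Phi(Y(x))=Y(z)$ for these $Y$. Extend $\Phi$ by $\Phi(R(x))=R(z)$. Then Lemma~\ref{lem:local} gives a Reeb embedding of a neighborhood of the $T$-orbit of $x$.

Cover $M$ by the domains of finitely many such embeddings $f_1,\ldots,f_m$. Choose invariant functions $\rho_i\geq0$, supported in these domains, with $\sum\rho_i^2=1$. Then $f=(\rho_1f_1,\ldots,\rho_mf_m)$ maps $M$ equivariantly to the ellipsoid whose weights are those of all the targets together, and
\[
f^*\lambda=\sum\rho_i^2\,f_i^*\lambda=\alpha.
\]
In particular $f$ is an immersion. The point $f(x)$ determines each $\rho_i(x)$, and hence $f_i(x)$ whenever $\rho_i(x)>0$. So $f$ is injective, and therefore a Reeb embedding.
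\end{proof}

\end{document}
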